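\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\bt}{\mathrm{b}_1}

\begin{document}
\title[The signature bound for positive four-braids]{A short proof of the sharp signature bound for positive four-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive braids, signature, Goeritz form}
\subjclass[2020]{57K10}

\begin{abstract}
Feller showed that if the closure of a positive four-braid is not an unlink, then minus its signature exceeds half its first Betti number. We derive this theorem by averaging two elementary estimates for a single Goeritz form. The proof needs no prior bound for three-braids, no normal form and no cobordisms.
\end{abstract}
\maketitle

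\section{Introduction}
We compare two invariants of a link $L$ that is the closure $\widehat{\beta}$ of a positive braid $\beta$. One is the \emph{signature} $\s(L)$ of Trotter and Murasugi~\cite{Trotter,Murasugi}, normalized to be $-2$ on the positive trefoil. The other is the \emph{first Betti number} $\bt(L)$, the least first Betti number of a possibly disconnected Seifert surface for $L$. Feller conjectured in~\cite{Feller15} that $-\s(L)>\bt(L)/2$ unless $L$ is an unlink, and he later proved this for four strands~\cite[Theorem~1]{Feller18}. We give a short proof of that theorem.

\begin{thm}[Feller]\label{thm:main}
If the closure $L$ of a positive $4$--braid is not an unlink, then
\[-\s(L)\geq\frac{\bt(L)+1}{2}>\frac{\bt(L)}{2}.\]
\end{thm}

Here is some background. The signature of a non-trivial positive braid link is negative by a theorem of Rudolph~\cite{Rudolph}. Stoimenow obtained the factor $\frac12$ for three strands and $\frac{2}{11}$ for four strands~\cite{Stoimenow}. Feller raised the latter to $\frac13$, and asymptotically to $\frac{5}{12}$, in~\cite{Feller15}, before reaching the optimal factor $\frac12$. For any number of strands, Greene and Liechti proved $-\s\geq\bt/4+1/2$~\cite{GreeneLiechti}. A recent preprint of Stanggassinger reports computer-found counterexamples to the conjecture on five and six strands~\cite{Stanggassinger}, so the restriction to four strands appears to be essential.

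The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{Feller18}. It compares the Goeritz form of a $4$--braid with that of a $3$--braid, and then requires a strengthening of Stoimenow's bound for $3$--braids. To prove the latter, Feller extracts a maximal power of the half twist and reduces its exponent modulo four by a formula of Gambaudo and Ghys~\cite{GambaudoGhys}. The four remaining cases are treated by saddle moves to connected sums of links of known signature.

We keep the Goeritz form and replace the whole analysis of $3$--braids by the following statement about quadratic forms.

\begin{prop}\label{prop:form}
Let $n_1,\dots,n_k$ be non-negative integers, none equal to $1$, whose sum $N$ satisfies $N>0$ and $N+k\geq4$. Then the quadratic form
\begin{equation}\label{eq:Q}
Q(x)=\sum_{i=1}^k n_ix_i^2-\sum_{i=1}^k(x_i-x_{i+1})^2,\qquad x_{k+1}=x_1,
\end{equation}
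on $\R^k$ has signature $\s(Q)\leq (N-k)/2$.
\end{prop}

The proposition is the average of two estimates, with a small correction for one parity. Both estimates have precedents. The first is the algebraic counterpart of the inequality behind the factor $\frac13$ in~\cite[Section~5]{Feller15}, where one also finds the device of minimizing the number of middle generators in a braid word. The second compares $Q$ with a form whose diagonal vanishes, as Greene and Liechti do for tridiagonal matrices in a remark in~\cite[Section~3]{GreeneLiechti}. Our contribution is the observation that together they give the sharp bound.

The one substantial result that the proof quotes is the signature formula of Gordon and Litherland, stated in Section~\ref{sec:setup}. Section~\ref{sec:thm} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:form}, and Section~\ref{sec:prop} proves the proposition. Section~\ref{sec:sharp} checks Feller's extremal examples with the same form.

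\section{Setup: Goeritz forms and positive braids}\label{sec:setup}
\subsection{Signatures and Goeritz forms}
For a real quadratic form $Q$, let $p(Q)$ and $m(Q)$ be the largest dimensions of a positive definite and of a negative definite subspace, so that $\s(Q)=p(Q)-m(Q)$. Degenerate forms are allowed. If $Q\leq Q'$ pointwise, then $\s(Q)\leq\s(Q')$. Restriction to a hyperplane lowers each of $p$ and $m$ by $0$ or $1$. Hence, for every subspace $V$,
\begin{equation}\label{eq:restrict}
\s(Q)\leq\s(Q|_V)+\operatorname{codim}V.
\end{equation}

Consider a connected, checkerboard colored diagram of an oriented link $L$ in which all crossings are positive. A crossing has \emph{type I} if its oriented smoothing merges the two white corners, and \emph{type II} if it merges the two black corners. Assign the value $0$ to one white region and a real variable to each of the others. For a crossing $c$, let $d_c$ be the difference of the values at its two white corners. The \emph{Goeritz form} of the diagram is
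\[G=\sum_{c\text{ of type II}}d_c^2-\sum_{c\text{ of type I}}d_c^2.\]
For such diagrams, the formula of Gordon and Litherland~\cite[Theorem~6 and the subsequent extension to links]{GordonLitherland} reads
\begin{equation}\label{eq:GL}
\s(L)=\s(G)-\#\{\text{crossings of type II}\}.
\end{equation}
As a check on the signs, both colorings of the standard diagram of the torus link $T_{2,n}$ give $\s=1-n$.

\subsection{Positive braids}\label{sec:braids}
A \emph{positive $4$--braid word} $\beta$ is a word in the Artin generators $a_1,a_2,a_3$ without inverses. Neither a cyclic permutation nor a substitution $a_2a_ja_2\to a_ja_2a_j$ with $j\in\{1,3\}$ changes its length $l$ or its closure.

The closure bounds the Seifert surface $F_\beta$ with one disk for each strand and one band for each letter. If all three generators occur, then $F_\beta$ is connected and $\bt(F_\beta)=l-3$. If a generator is missing, appending it to $\beta$ adds a band between two different components of $F_\beta$. This changes neither the first homology nor the Seifert form, so it preserves both $\bt(F_\beta)$ and $\s(\widehat\beta)$.

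\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}
We choose a braid word for which the form~\eqref{eq:Q} is the restriction of the Goeritz form to a hyperplane.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\widehat\beta$ for a positive $4$--braid word $\beta$. We have $\bt(F_\beta)\geq\bt(L)\geq 1$, since $L$ is not an unlink. It is therefore enough to prove $-\s(\widehat\beta)\geq(\bt(F_\beta)+1)/2$. By Section~\ref{sec:braids}, we may assume for this that all three generators occur in $\beta$. Then $l\geq4$, and the claim becomes
\begin{equation}\label{eq:goal}
-\s(\widehat\beta)\geq\frac l2-1.
\end{equation}

Among the positive words of length $l$ that contain all three generators and have the same closure, take $\beta$ with the fewest letters $a_2$. After a cyclic permutation,
\[\beta=w_1a_2\,w_2a_2\cdots w_ka_2,\]
where $w_i$ is a word of length $n_i\geq0$ in $a_1$ and $a_3$. The sum $N$ of the $n_i$ is positive, and $N+k=l\geq4$. Moreover, no $n_i$ equals $1$. For $k=1$ this holds because $n_1=l-1\geq3$. For $k\geq2$, if $w_i=a_j$, then a cyclic permutation of $\beta$ contains $a_2a_ja_2$, and substituting $a_ja_2a_j$ contradicts minimality. So Proposition~\ref{prop:form} applies to $n_1,\dots,n_k$.

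Draw $\widehat\beta$ around the braid axis with the first strand outermost, and color the unbounded region white. The white regions are then the unbounded one, the one containing the axis, and the $k$ regions between the second and third strands. Give them the values $0$, $y$ and $x_1,\dots,x_k$, respectively, where $x_i$ belongs to the region alongside $w_i$. The $i$th letter $a_2$ has type I and contributes $-(x_i-x_{i+1})^2$ to $G$. The other $N$ letters have type II: each $a_1$ in $w_i$ contributes $x_i^2$, and each $a_3$ in $w_i$ contributes $(x_i-y)^2$. Thus $G$ restricts to $Q$ on the hyperplane $y=0$. By~\eqref{eq:GL}, \eqref{eq:restrict} and Proposition~\ref{prop:form},
\[-\s(\widehat\beta)=N-\s(G)\geq N-\s(Q)-1\geq N-\frac{N-k}{2}-1=\frac l2-1.\]
This is~\eqref{eq:goal}.
\end{proof}

\begin{remark}
For a $3$--braid there is no variable $y$, so $G=Q$, and $\bt(F_\beta)=l-2$ once both generators occur. The same argument then gives $-\s\geq\bt/2+1$ for closures of positive $3$--braids with $\bt\geq2$, which is the $3$--braid bound of~\cite{Feller18}. Setting $y=0$ above corresponds to Feller's replacement of every $a_3$ by $a_1$.
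\end{remark}

\section{Proof of Proposition~\ref{prop:form}}\label{sec:prop}
\begin{proof}[Proof of Proposition~\ref{prop:form}]
Let $u$, $t$ and $h$ count the indices $i$ with $n_i=0$, $n_i=2$ and $n_i\geq3$, respectively. Then $k=u+t+h$ and $N-k=\sum(n_i-1)\geq 2h+t-u$, so it suffices to show
\begin{equation}\label{eq:average}
\s(Q)\leq h+\frac{t-u}{2}.
\end{equation}
We are free to renumber the indices cyclically.

\emph{First estimate.} Consider the $u$-dimensional subspace on which $x_i=0$ whenever $n_i>0$. There $Q=-\sum(x_i-x_{i+1})^2$. This is negative definite, because $N>0$ excludes non-zero constant vectors. Hence $m(Q)\geq u$ and $p(Q)\leq k-u=h+t$, so
\begin{equation}\label{eq:first}
\s(Q)\leq h+t-u.
\end{equation}

\emph{Second estimate.} Let $V$ be the subspace of codimension $h$ on which $x_i=0$ whenever $n_i\geq3$. On $V$ we have
\[Q(x)=\sum_{i=1}^k(n_i-2)x_i^2+A(x)\leq A(x),\qquad\text{where } A(x)=2\sum_{i=1}^kx_ix_{i+1}.\]
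Suppose that $k$ is even or $h>0$. In the latter case, renumber so that $x_k=0$ on $V$. In both cases the map $x_i\mapsto(-1)^ix_i$, $1\leq i\leq k$, preserves $V$ and takes $A|_V$ to $-A|_V$. Hence $\s(Q|_V)\leq\s(A|_V)=0$, and~\eqref{eq:restrict} gives
\begin{equation}\label{eq:second}
\s(Q)\leq h.
\end{equation}
The average of~\eqref{eq:first} and~\eqref{eq:second} is~\eqref{eq:average}.

\emph{The case of odd $k$ and $h=0$.} The second argument, with the hyperplane $x_k=0$ in place of $V$, gives $\s(Q)\leq1$. Together with~\eqref{eq:first} we get $\s(Q)\leq\min(1,t-u)$, which implies~\eqref{eq:average} unless $t=u+1$.

If $t=u+1$, then $4\leq N+k=4u+3$, so $k=2u+1\geq3$. More than half of the $n_i$ equal $2$, so two cyclically consecutive ones do, say $n_1=n_2=2$. Impose the $t-1$ linear conditions $x_1+x_2=0$ and $x_i=0$ for all $i\geq3$ with $n_i=2$. On the resulting subspace,
\[Q(x)\leq 2x_1^2+2x_2^2-(x_1-x_2)^2=(x_1+x_2)^2=0.\]
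Therefore $p(Q)\leq t-1=u\leq m(Q)$. So $\s(Q)\leq0$, and~\eqref{eq:average} holds here too.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}
Feller showed that the closures of $\beta=(a_1a_3a_2^2)^r$, for odd $r$, attain the bound of Theorem~\ref{thm:main}~\cite[Section~5]{Feller18}. This can be read off from the form $G$ of Section~\ref{sec:thm}. Here $N=k=2r$, and $w_i$ is $a_1a_3$ for odd $i$ and empty for even $i$. In the coordinates $y$ and $z_i=x_i-y/2$,
\[G=\frac r2\,y^2+2\sum_{i\text{ even}}z_i\,(z_{i-1}+z_{i+1}-z_i).\]
Since $r$ is odd, the $r$ linear forms $z_{i-1}+z_{i+1}$ with $i$ even are independent. The sum thus consists of $r$ hyperbolic planes, and $\s(G)=1$. By~\eqref{eq:GL}, $-\s(\widehat\beta)=2r-1$. The surface $F_\beta$ is minimal by Bennequin's inequality~\cite{Bennequin}, so $\bt(\widehat\beta)=4r-3$ and
\[-\s(\widehat\beta)=\frac{\bt(\widehat\beta)+1}{2}.\]

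\end{document}
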